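\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bv}[1]{\mathbf{#1}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Nef cones of Quot schemes of vector bundles]{Nef cones of Quot schemes of arbitrary vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any vector bundle of rank at least two on a smooth complex projective curve $C$ of genus $g\geq 1$, and let $\mc Q$ be the Quot scheme of its torsion quotients of length $d$. For $d\geq 2g$ we determine which tautological divisor classes on $\mc Q$ are nef. This gives the whole nef cone when $C$ is elliptic or very general. The cone has three generators, which depend only on the Harder--Narasimhan polygon of $E$ and on the least degree of a line bundle quotient of $E$. The bound $2g$ is optimal on every curve of genus at least two. We also show that for small $d$ the nef cone need not be polyhedral, even if $E$ is trivial.
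\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb C$. For a projective variety $X$, let $N^1(X)$ be the space of real divisor classes up to numerical equivalence, and let $\Nef(X)\subset N^1(X)$ be the nef cone. Let $C$ be a smooth projective curve of genus $g$ and let $E$ be a vector bundle of rank $n\geq 2$ on $C$. The Quot scheme $\mc Q=\mc Q(E,d)$ of torsion quotients of $E$ of length $d$ is a smooth projective variety. It generalizes both the projective bundle $\mb P(E)$ and the symmetric product $C^{(d)}$. The nef cone of $\mb P(E)$ is determined by the Harder--Narasimhan filtration of $E$, see \cite{Miy,BP}. If $C$ is very general and $d\geq\gon(C)$, the nef cone of $C^{(d)}$ is spanned by the theta class $\theta$ and by $L_0=dg\,x-\theta$, see \cite[\S 2]{Pa}. Here $x$ is the class of the locus of divisors containing a given point.

We use the same symbols for the pullbacks of these classes under the Hilbert--Chow map $\Phi:\mc Q\to C^{(d)}$. Let $\mc O_{\mc Q}(1)$ be the determinant of the direct image of the universal quotient, and put
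$$T:=\R[\mc O_{\mc Q}(1)]+\R x+\R\theta\subset N^1(\mc Q)\,.$$
If $g\leq1$ or $C$ is very general, then $T=N^1(\mc Q)$ by \cite[\S 3]{GS}.

On $\mb P^1$, the cone $\Nef(\mc Q)$ was found by Str\o mme \cite{Str} for trivial $E$, and by Gangopadhyay and Sebastian \cite{GS} for all $E$. In positive genus, \cite{GS} treats $E=\mc O_C^n$. It determines the cone for elliptic curves. For very general curves it does so when $d=2$, in terms of $\Nef(C^{(2)})$, and when $d=3\leq n$ and $g\leq 4$. For $n\geq d\geq \gon(C)$ it gives upper and lower bounds and leaves open whether the upper bound is attained. See \cite{BGS} for a survey. For $g\geq 2$, arbitrary $E$, and $d$ sufficiently large in terms of $C$ and $E$, Gangopadhyay and Ito \cite{GI} compute the nef cones of the fibres of $\mc Q\to{\rm Pic}^d(C)$. This extends the result of \cite{GS2} for trivial bundles.

Here we compute the nef cone of $\mc Q$ itself, for every $E$, under a bound on $d$ which does not depend on $E$. From now on $g\geq 1$ and $d\geq 2$. We need the following invariants.
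\begin{itemize}
\item $\mu_1\leq\dots\leq\mu_n$ are the Harder--Narasimhan slopes of $E$, each repeated according to the rank of its graded piece, and $n_1$ is the multiplicity of $\mu_1$.
\item $\sigma$ is the least degree of a line bundle quotient of $E$, and $s:=\sigma-\mu_1\geq 0$.
\item $\rho_d$ is the mean of the $d$ smallest members, counted with repetition, of the family $\mu_k+(2g-2)j$, where $1\leq k\leq n$ and $j\in\Z_{\geq 0}$.
\end{itemize}
Define
\begin{equation}\label{def-xi}
b:=\frac{d+g-1+\rho_d-\sigma}{dg}\,,\qquad \xi:=[\mc O_{\mc Q}(1)]-\rho_d\,x+b\,L_0\,.
\end{equation}

\begin{theorem*}[Theorem \ref{main}]
Let $E$ be any vector bundle of rank at least two on $C$, and let $d\geq 2g$. Then
$$\Nef(\mc Q)\cap T=\R_{\geq0}\,\xi+\R_{\geq0}\,\theta+\R_{\geq0}\,L_0\,.$$
If $C$ is elliptic or very general, this is the whole of $\Nef(\mc Q)$.
\end{theorem*}

On an elliptic curve this covers every bundle and every $d\geq 2$ (Corollary \ref{elliptic}). The formula also holds if $s=0$ and $d\geq\max\{g-1,\gon(C)\}$, and if $\max\{2s,\gon(C)\}\leq d\leq n_1$. The second range settles the question left open in \cite{GS} (Corollary \ref{trivial}).

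The bound $2g$ cannot be lowered.

\begin{theorem*}[Theorem \ref{sharp}]
Let $C$ be any curve of genus $g\geq 2$. For each $3\leq d\leq 2g-1$ there is a stable bundle $E$ for which $\xi$ is not nef. For $d=2g-1$ one can take $E$ of rank two, and then $\Nef(\mc Q)\cap T$ is not spanned by three classes.
\end{theorem*}

For small $d$ there may be no finite set of generators at all.

\begin{theorem*}[Theorem \ref{round}]
Let $C$ be very general of genus $g>d^2$. If $2\leq n<d$ and $n\nmid d$, then $\Nef(\mc Q(\mc O_C^n,d))$ is not polyhedral.
\end{theorem*}

A curve $D\to\mc Q$ gives a quotient $\mc B$ of the pullback of $E$ to $C\times D$, and the nefness of $\xi$ amounts to a lower bound for $\ch_2(\mc B)$. In Section \ref{sec-ineq} we bound $\ch_2(\mc B)$ in terms of the elementary divisors of $\mc B$. This is a variant of the estimate by partitions in \cite[\S7]{GS}. It has an extra term which records $\sigma$ and comes from Bogomolov's inequality, used in the spirit of Reider \cite{Re}. In Section \ref{sec-lower} we show that this bound suffices, by means of a splitting modelled on the Zariski decomposition.

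\section{Divisors and curves on $\mc Q$}\label{sec-prelim}

Throughout we put
$$\gamma:=g-1,\qquad \kappa:=\min\{s/d,\,1/2\},\qquad A:=d-s-bd\,.$$
For $\bv u\in\R^n$ write $|\bv u|=\sum_k u_k$. For every integer $e\geq1$ the definition of $\rho_e$ can be restated as
\begin{equation}\label{rho}
e\rho_e=\min\Big\{\sum_k\big(\mu_ky_k+\gamma y_k(y_k-1)\big)\ :\ \bv y\in\Z^n_{\geq0},\ |\bv y|=e\Big\}\,.
\end{equation}
Put $\bar\rho_e:=\rho_e-\mu_1$, so that $0\leq\bar\rho_e\leq\gamma(e-1)$.

By a theorem of Mukai and Sakai \cite{MS}, a bundle $V$ of rank $r$ on $C$ has a line bundle quotient of degree at most $\mu(V)+g(r-1)/r$. Applying it to the Harder--Narasimhan quotient of $E$ of slope $\mu_1$ gives
\begin{equation}\label{MS}
s\leq g\,(n_1-1)/n_1\,.
\end{equation}
We will also use that Harder--Narasimhan filtrations are preserved by finite pullback, and that $\mu_{\min}(\bigwedge^rV)\geq r\mu_{\min}(V)$, see \cite[Chapter 3]{HL}. The classes $\theta$ and $L_0$ are nef for every $C$, and $\theta=(d+\gamma)x-[\Delta_d/2]$, where $\Delta_d\subset C^{(d)}$ is the big diagonal; see \cite[\S2]{Pa} and \cite[\S2]{GS}.

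Let $D$ be a smooth projective curve. Let $p$ and $q$ be the projections of $S=C\times D$ to $C$ and $D$, and let $F$ be the class of a fibre of $p$. For $G\in N^1(S)$ let $\deg G$ be its degree on a fibre of $q$, and let $h(G):=G\cdot F$. By the Hodge index theorem the form
\begin{equation}\label{form}
\langle G,H\rangle:=\tfrac12\big(h(G)\deg H+h(H)\deg G-G\cdot H\big)
\end{equation}
is positive semidefinite. We write $\|G\|^2=\langle G,G\rangle=h(G)\deg G-\frac12G^2$.

By a \emph{family} we mean a quotient $p^*E\to\mc B$ which is flat over $D$ and whose fibres have length at most $d$. Let $\Gamma$ be the effective divisor on $S$ defined by $\mc B$, so that $c_1(\mc B)=\Gamma$. A family with $\deg\Gamma=d$ is the same as a morphism $D\to\mc Q$, and in that case
\begin{equation}\label{dictionary}
x\cdot D=h(\Gamma),\qquad [\mc O_{\mc Q}(1)]\cdot D=\ch_2(\mc B)-\gamma h(\Gamma),\qquad\theta\cdot D=\|\Gamma\|^2\,.
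\end{equation}
The second formula is Grothendieck--Riemann--Roch for $q$. The third follows from $-[\Delta_d/2]\cdot D=\deg q_*\mc O_\Gamma=-\frac12\Gamma^2-\gamma h(\Gamma)$. Since $\xi=[\mc O_{\mc Q}(1)]+(d+\gamma-\sigma)x-b\theta$, we obtain
\begin{equation}\label{xiD}
\xi\cdot D=\ch_2(\mc B)+(A-\mu_1)h(\Gamma)+\tfrac b2\,\Gamma^2\,.
\end{equation}

Call a family \emph{split} if the components $\Gamma_1,\dots,\Gamma_N$ of its support are graphs of morphisms $f_i:D\to C$. Every family becomes split on a finite cover of $D$, so nefness may be tested on split families. With $h_i:=h(\Gamma_i)=\deg f_i\geq0$ we have
\begin{equation}\label{graphs}
\Gamma_i^2=-2\gamma h_i,\qquad\Gamma_i\cdot\Gamma_j\geq0\quad(i\neq j)\,.
\end{equation}
The local ring $\mc O$ of $S$ at the generic point of $\Gamma_i$ is a discrete valuation ring. The stalk of $\mc B$ there is $\bigoplus_{k=1}^n\mc O/\mathfrak m^{e_{ik}}$ for unique integers $e_{i1}\geq\dots\geq e_{in}\geq0$. Put
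$$\bv e_i:=(e_{i1},\dots,e_{in}),\qquad G_k:=\sum_ie_{ik}\Gamma_i\,.$$
We call $G_1\geq\dots\geq G_n$ the \emph{elementary divisors} of $\mc B$. Their sum is $\Gamma$.

\section{Upper bound on the nef cone}\label{sec-upper}

We begin with a variety lying over the small diagonal.

\begin{lemma}\label{diagonal}
There are a fibre product of Grassmann bundles $f:Y\to C$, an $f$-ample class $\zeta\in N^1(Y)$ with $\zeta^{\dim Y}=0$, and a morphism $Y\to\mc Q$ under which $\xi$, $\theta$ and $L_0$ pull back to $\zeta$, $d^2g\,F_Y$ and $0$. Here $F_Y$ is the class of a fibre of $f$.
\end{lemma}

\begin{proof}
Among the vectors attaining the minimum in \eqref{rho} for $e=d$, choose $\bv y$ with $\sum y_k^2$ least. Then $|y_k-y_l|\leq1$ whenever $\mu_k=\mu_l$. After rearranging we may assume $y_1\geq\dots\geq y_n$.

Let $0=E_0\subset\dots\subset E_t=E$ be the Harder--Narasimhan filtration and put $\bar E_j=E_j/E_{j-1}$. There are integers $m_j\geq 0$ and $0\leq r_j<\rk\bar E_j$ such that, among the $y_k$ with $\mu_k=\mu(\bar E_j)$, exactly $r_j$ equal $m_j+1$ and the rest equal $m_j$. We have $m_j\geq m_{j-1}$, with strict inequality if $r_{j-1}>0$.

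Let $Y$ be the fibre product of the Grassmann bundles of rank $r_j$ quotients of the $\bar E_j$, with universal quotients $f^*\bar E_j\to U_j$. Let $\Sigma\cong Y$ be the graph of $f$ in $C\times Y$, and write $p$ for the projection to $C$. Let $\mc E_j$ be the kernel of $p^*E_j\to p^*\bar E_j|_\Sigma\to U_j$, and put
$$\mc K_j:=\sum_{i\leq j}\mc E_i(-m_i\Sigma)\subset p^*E_j\,.$$
The inequalities between the $m_j$ give $p^*E_{j-1}(-m_j\Sigma)\subset\mc K_{j-1}$, and hence $\mc K_j\cap p^*E_{j-1}=\mc K_{j-1}$. So $p^*E/\mc K_t$ has a filtration whose factors are the following vector bundles on $\Sigma$, for $1\leq j\leq t$:
$$f^*(\bar E_j\otimes\omega_C^i)\quad(0\leq i<m_j),\qquad U_j\otimes f^*\omega_C^{m_j}\,.$$
It is therefore flat of length $d$ over $Y$, and defines $Y\to\mc Q$. The class $[\mc O_{\mc Q}(1)]$ pulls back to $\zeta+d\rho_dF_Y$, where
$$\zeta:=\sum_j\big(c_1(U_j)-r_j\mu(\bar E_j)F_Y\big)\,.$$
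The map $Y\to C^{(d)}$ is $f$ followed by the small diagonal. Thus $x$, $\theta$ and $L_0$ pull back to $dF_Y$, $d^2gF_Y$ and $0$, and $\xi$ pulls back to $\zeta$.

The class $\zeta$ is $f$-ample, and does not change when the $\bar E_j$ are twisted by line bundles. To compute $\zeta^{\dim Y}$ we may pass to a finite cover of $C$ and twist so that each $\bar E_j$ has degree zero. These bundles are then topologically trivial. So $Y$ is topologically a product and $\zeta$ comes from the fibre. Hence $\zeta^{\dim Y}=0$.
\end{proof}

\begin{proposition}\label{upper}
If $d\geq\gon(C)$, then $\Nef(\mc Q)\cap T\subset\R_{\geq0}\,\xi+\R_{\geq0}\,\theta+\R_{\geq0}\,L_0$.
\end{proposition}

\begin{proof}
Let $w\xi+u\theta+vL_0$ be nef. The first two test curves are those of \cite[\S4]{GS}. A general fibre of $\Phi$ is $(\mb P^{n-1})^d$, and a line in one factor gives $w\geq0$.

Next, take a quotient line bundle $E\to M$ of degree $\sigma$, and a pencil $\Gamma\subset C\times\mb P^1$ of divisors of degree $d$. Let $\mc B=p^*M\otimes\mc O_\Gamma$. Then $h(\Gamma)=1$, $\Gamma^2=2d$ and $\ch_2(\mc B)=\sigma-d$. By \eqref{dictionary}, $\xi$ and $\theta$ have degree zero on this curve and $L_0$ has degree $dg$. So $v\geq0$.

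Finally, $w\zeta+ud^2gF_Y$ is nef on the variety $Y$ of Lemma \ref{diagonal}. If $w=0$ this gives $u\geq0$. If $w>0$, its top self-intersection is a positive multiple of $u$, and again $u\geq0$.
\end{proof}

\section{Inequalities for families of quotients}\label{sec-ineq}

We use Bogomolov's inequality in the following form. If $\mc F$ is a torsion free sheaf of rank $r$ on $S$ which is semistable on the generic fibre of $q$, then
\begin{equation}\label{Bog}
\ch_2(\mc F)\leq c_1(\mc F)^2/(2r)\,.
\end{equation}
Indeed, if this fails, then by \cite[Theorem 7.3.3]{HL} there is a subsheaf $\mc F'$ such that $c_1(\mc F')/\rk\mc F'-c_1(\mc F)/r$ lies in the open positive cone of $S$. Such a class has positive degree on the fibres of $q$.

In this section, divisors denoted by $Z$ or $Z_j$ have integer coefficients.

\begin{lemma}\label{bog-lemma}
Let $\mc B$ be a family and let $V:=\max\{Z^2:0\leq Z\leq\Gamma\}$. Then
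$$\ch_2(\mc B)\geq\mu_1h(\Gamma)-\tfrac12(1-\kappa)V\,.$$
\end{lemma}

\begin{proof}
Note that $V\geq0$. Let $\mc K$ be the kernel of $p^*E\to\mc B$. Extend its Harder--Narasimhan filtration on the generic fibre of $q$ to a filtration $\mc K=\mc K^0\supset\dots\supset\mc K^t=0$ with torsion free factors $\mc F_j=\mc K^{j-1}/\mc K^j$. Put
$$r_j:=\rk\mc F_j,\qquad Y_j:=r_j\mu_1F-c_1(\mc F_j),\qquad m_j:=\deg Y_j/r_j\,.$$
Then $m_1>\dots>m_t$ and $\sum h(Y_j)=h(\Gamma)$. Since $\ch_2(\mc B)=-\ch_2(\mc K)$, the inequality \eqref{Bog} gives
$$\ch_2(\mc B)\geq\mu_1h(\Gamma)-\tfrac12\sum_jY_j^2/r_j\,.$$
So we must prove that $\sum_jY_j^2/r_j\leq(1-\kappa)V$. Let $a$ be the number of indices with $m_j>0$.

\emph{The terms with $j>a$.} We have $Y_j^2/r_j\leq2m_jh(Y_j)$ because $\|Y_j\|^2\geq0$. On a general fibre of $p$, the sheaf $\mc K^{j-1}$ is a subsheaf of a trivial bundle. Hence $H_j:=\sum_{i\geq j}h(Y_i)\geq0$. If $a<t$, summation by parts gives
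$$\sum_{j>a}m_jh(Y_j)=m_{a+1}H_{a+1}+\sum_{j>a+1}(m_j-m_{j-1})H_j\leq0\,.$$
These terms therefore contribute at most zero, and we may assume $a\geq1$.

\emph{The terms with $j\leq a$.} Let $\mc G_j$ be the quotient of $p^*E$ by the saturation of $\mc K^j$. It has rank $R_j=r_1+\dots+r_j$. The cokernel of the inclusion $\mc K/\mc K^j\to\mc G_j$ is a quotient of $\mc B$, and it surjects onto the corresponding cokernel for $j-1$. So the divisors $Z_j$ of these cokernels satisfy $0\leq Z_1\leq\dots\leq Z_t=\Gamma$. We have
$$X_j:=Y_1+\dots+Y_j=Z_j-N_j,\qquad\text{where } N_j:=c_1(\mc G_j)-R_j\mu_1F\,.$$
The map $p^*\bigwedge^{R_j}E\to\det\mc G_j$ is surjective outside a finite set, so it is nonzero on the normalization of every irreducible curve in $S$. It follows that $N_j$ is nef.

For a class $G$ of positive degree define
$$v(G):=G^2/\deg G=2h(G)-2\|G\|^2/\deg G\,.$$
By Cauchy--Schwarz, $v(G+H)\geq v(G)+v(H)$. Thus $v(Y_j)\leq v(X_j)-v(X_{j-1})$ for $j\leq a$, with the convention $v(X_0)=0$. For $\epsilon>0$ the class $N_j+\epsilon F$ is nef of positive degree, so $v(X_j)\leq v(Z_j+\epsilon F)$. Letting $\epsilon\to0$, and using $\deg Z_j\geq\deg Z_1\geq\deg X_1>0$, we get $v(X_j)\leq V/\deg Z_1$. Therefore
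$$\sum_{j\leq a}\frac{Y_j^2}{r_j}=\sum_{j\leq a}m_jv(Y_j)\leq m_av(X_a)+\sum_{j<a}(m_j-m_{j+1})v(X_j)\leq\frac{m_1}{\deg Z_1}\,V\,.$$
Now $m_1=(\deg Z_1-\deg N_1)/r_1$. If $r_1\geq2$, then $m_1/\deg Z_1\leq\frac12\leq1-\kappa$. If $r_1=1$, then $\mc G_1$ restricts to a line bundle quotient of $E$ on a general fibre of $q$, so $\deg N_1\geq s$. As $\deg Z_1\leq d$, we get $m_1/\deg Z_1\leq1-s/d\leq1-\kappa$.
\end{proof}

We apply this lemma only to a cyclic part of $\mc B$. The rest is removed one layer at a time.

\begin{proposition}\label{peel}
Let $\mc B$ be a split family with elementary divisors $G_k$. For every divisor $0\leq Z\leq G_1-G_2$ we have
$$\ch_2(\mc B)\geq\sum_{k=1}^n\big(\mu_kh(G_k)-\tfrac12G_k^2\big)+\tfrac\kappa2\,Z^2\,.$$
\end{proposition}

\begin{proof}
We use induction on $\deg\Gamma$, keeping $d$ and $\kappa$ fixed. We may assume that $Z$ maximizes $Z^2$. If $Z=\Gamma$, then $G_1=\Gamma$ and $G_2=0$, and the claim is Lemma \ref{bog-lemma}.

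Otherwise let $r$ be the largest index with $G_r\neq0$. Choose a component $\Gamma_i$ of $G_r$ if $r\geq2$, and a component $\Gamma_i$ of $G_1-Z$ if $r=1$. Let $\mc I$ be its ideal sheaf. The subsheaf $\mc I\mc B\subset \mc B$ is torsion free over $D$ and is a quotient of $p^*E(-\Gamma_i)$. Hence $\mc B':=(\mc I\mc B)(\Gamma_i)$ is a split family. Its elementary divisors are $G_k'=G_k-\Gamma_i$ for $k\leq r$ and $G'_k=0$ for $k>r$. In particular $Z\leq G_1'-G_2'$.

The sheaf $\mc B/\mc I\mc B$ on $\Gamma_i\cong D$ is a quotient of $f_i^*E$ of rank $r$. Its degree is therefore at least $(\mu_1+\dots+\mu_r)h_i$. Since $\ch_2(\mc B/\mc I\mc B)$ is this degree minus $\frac r2\Gamma_i^2$, we get
\begin{align*}
\ch_2(\mc B)-\ch_2(\mc B')&\geq\sum_{k\leq r}\big(\mu_kh_i-\tfrac12\Gamma_i^2-\Gamma_i\cdot G_k'\big)\\
&=\sum_k\big(\mu_kh(G_k)-\tfrac12G_k^2\big)-\sum_k\big(\mu_kh(G'_k)-\tfrac12(G'_k)^2\big)\,.
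\end{align*}
The induction hypothesis for $\mc B'$ finishes the proof.
\end{proof}

\section{Lower bound on the nef cone}\label{sec-lower}

In this section we assume one of the following.
\begin{enumerate}[(a)]
\item $d\geq2g$.
\item $s=0$ and $d\geq g-1$.
\item $2s\leq d\leq n_1$.
\end{enumerate}
In each case $2s\leq d$, by \eqref{MS} in case (a). So $\kappa=s/d\leq\frac12$ and $A=d(1-\kappa-b)$. For an integer $e\geq1$ and $\beta\in\R$ define
$$\psi_e(\beta):=d-s+\gamma+\bar\rho_e-\beta(d+\gamma e)\,.$$
Note that $\psi_d(\beta)=dg(b-\beta)$.

\begin{lemma}\label{numerical}
We have $A\geq0$. Moreover, for all integers $1\leq e\leq d$ and $0\leq j\leq\min\{e,d-e\}$,
\begin{equation}\label{num-ineq}
e\,\psi_e(b)+j\big(A-\gamma(1-bj)\big)\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
First suppose $d\leq n_1$. Then $\bar\rho_e=0$ for all $e\leq d$. Hence $bd=(d-s+\gamma)/g\geq1$, $A=\gamma(bd-1)\geq0$ and $\psi_e(b)=\gamma b(d-e)$. Since $e(d-e)\geq j(d-j)$, the left side of \eqref{num-ineq} is at least $2\gamma j(bd-1)\geq0$.

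Now suppose $d>n_1$, so that (a) or (b) holds and $d\geq\gamma$. Call $\beta$ \emph{admissible} if $(1-\beta)(d-\gamma)\geq s$. We claim that $\psi_e(\beta)/(e+1)$ is nonincreasing in $e$ when $\beta$ is admissible.

Let $\bv y$ attain the minimum in \eqref{rho}, and put $\lambda=(e+1)\bar\rho_{e+1}-e\bar\rho_e$. Increasing $y_k$ by one shows that $\lambda\leq\mu_k-\mu_1+2\gamma y_k$. Hence $\mu_k-\mu_1+\gamma(y_k-1)\geq\lambda/2-\gamma$ for all $k$. Averaging with weights $y_k$ gives $\lambda\leq2\bar\rho_e+2\gamma$. Therefore
\begin{align*}
(e+1)\big(\psi_{e+1}(\beta)-\psi_e(\beta)\big)&\leq\bar\rho_e+2\gamma-\beta\gamma(e+1)\\
&=\psi_e(\beta)+s-(1-\beta)(d-\gamma)\leq\psi_e(\beta)\,,
\end{align*}
which proves the claim.

Next we find an admissible $\beta$ and an $e_0\leq d$ with $\psi_{e_0}(\beta)\leq0$. In case (b) take $\beta=1$ and $e_0=1$. In case (a) take $\beta=1-s/(d-\gamma)$, and let $e_0=mn_1$ be the largest multiple of $n_1$ not exceeding $d$. Then $e_0>d/2\geq g$ and $\bar\rho_{e_0}\leq\gamma(m-1)$. Using \eqref{MS} and $d-\gamma\geq g+1$, we get
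$$\psi_{e_0}(\beta)\leq\gamma\Big(\frac{s(e_0+1)}{d-\gamma}-m(n_1-1)\Big)\leq\gamma\,\frac{n_1-1}{n_1}\Big(\frac{g(e_0+1)}{g+1}-e_0\Big)\leq0\,.$$

By the claim, $\psi_d(\beta)\leq0$, that is, $b\leq\beta$. So $b$ is admissible too, which means that $A\geq\gamma(1-b)$. As $0<b\leq\beta\leq1$, both $A$ and the second term of \eqref{num-ineq} are nonnegative. Finally $\psi_d(b)=0$, so the claim applied to $b$ gives $\psi_e(b)\geq0$ for $e\leq d$.
\end{proof}

On $\R^n$ define a linear form, two bilinear forms and a quadratic function by
\begin{align*}
\ell(\bv u)&:=\sum_k(A+\mu_k-\mu_1)u_k\,,&P(\bv u,\bv v)&:=\sum_ku_kv_k-b|\bv u||\bv v|\,,\\
\phi(\bv u)&:=\ell(\bv u)+\gamma P(\bv u,\bv u)\,,&P'(\bv u,\bv v)&:=P(\bv u,\bv v)-\kappa(u_1-u_2)(v_1-v_2)\,.
\end{align*}
By \eqref{rho},
\begin{equation}\label{phi}
\phi(\bv u)\geq e\,\psi_e(b)\qquad\text{if }\bv u\in\Z^n_{\geq0}\text{ and }|\bv u|=e\geq1\,.
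\end{equation}
For a real number $z$ with fractional part $\{z\}$, put $\nu(z):=\{z\}(1-\{z\})$.

\begin{lemma}\label{truncate}
Let $\bv e\in\Z^n_{\geq0}$ be nonincreasing with $|\bv e|\leq d$. Then $\bv e=\bv c+\bv r$, where $\bv c,\bv r\in\R^n_{\geq0}$ are nonincreasing and have the following properties.
\begin{enumerate}[\rm(i)]
\item $P(\bv c,\bv u)\leq0$ for all $\bv u\in\R^n_{\geq0}$, and $P(\bv c,\bv r)=0$.
\item The number $j$ of nonzero entries of $\bv r$ satisfies $bj<1$.
\item $\phi(\bv c)\geq\gamma\kappa\,\nu(r_1-r_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\geq0$ let $\bv c(t)$ be the vector with entries $\min\{e_k,t\}$. Let $t$ be the largest number in $[0,e_1]$ with $t\leq b|\bv c(t)|$. Put $\bv c=\bv c(t)$ and $\bv r=\bv e-\bv c$.

All entries of $\bv c$ are at most $b|\bv c|$, which gives the first half of (i). If $j>0$, then $t<e_1$, so maximality of $t$ gives
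\begin{equation}\label{top}
c_1=\dots=c_j=t=b|\bv c|\,.
\end{equation}
This gives the second half of (i). When $j>0$, the right derivative of $b|\bv c(t)|-t$ at our $t$ is $bj-1$. Maximality forces it to be negative, which is (ii).

If $t$ is an integer, then $\bv c$ and $\bv r$ are integral, and (iii) follows from \eqref{phi} and Lemma \ref{numerical}. So let $\tau:=\{t\}>0$. Then $j>0$. We also have $t>1$, since otherwise $|\bv c|=jt$ and \eqref{top} would give $bj=1$. Let $\bv 1_j$ be the vector with $j$ ones followed by zeros. The vector $\bv c^-:=\bv c-\tau\bv 1_j=\bv c(\lfloor t\rfloor)$ is integral, and $e:=|\bv c^-|$ satisfies $j\leq e\leq d-j$. By \eqref{top} we have $P(\bv c,\bv 1_j)=0$, so
$$\phi(\bv c)=\phi(\bv c^-)+\tau\ell(\bv 1_j)-\gamma\tau^2j(1-bj)\,.$$
If $j\geq2$, then $r_1-r_2=e_1-e_2$ is an integer. If $j=1$, then $\nu(r_1-r_2)=\tau(1-\tau)$, and $\kappa\leq1-b$ because $A\geq0$. In both cases $\kappa\,\nu(r_1-r_2)\leq\tau(1-\tau)j(1-bj)$. As $\ell(\bv 1_j)\geq jA$, we obtain
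$$\phi(\bv c)-\gamma\kappa\,\nu(r_1-r_2)\geq e\,\psi_e(b)+\tau j\big(A-\gamma(1-bj)\big)\,.$$
The right side is affine in $\tau$. By Lemma \ref{numerical} it is nonnegative at $\tau=0$ and at $\tau=1$. This proves (iii).
\end{proof}

\begin{proposition}\label{lower}
Under any of {\rm(a)}, {\rm(b)} or {\rm(c)}, the class $\xi$ is nef.
\end{proposition}

\begin{proof}
Let $D\to\mc Q$ be given by a split family. By \eqref{xiD} and Proposition \ref{peel}, every divisor $0\leq Z\leq G_1-G_2$ with integer coefficients satisfies
\begin{equation}\label{start}
\xi\cdot D\geq\sum_i\ell(\bv e_i)h_i-\tfrac12\sum_{i,j}P(\bv e_i,\bv e_j)\,\Gamma_i\cdot\Gamma_j+\tfrac\kappa2Z^2\,.
\end{equation}
Write $\bv e_i=\bv c_i+\bv r_i$ as in Lemma \ref{truncate} and put $z_i=r_{i1}-r_{i2}$. Then $0\leq z_i\leq e_{i1}-e_{i2}$. Choose the coefficient of each $\Gamma_i$ in $Z$ independently at random from $\{\lfloor z_i\rfloor,\lceil z_i\rceil\}$, with mean $z_i$. Its variance is $\nu(z_i)$, so the mean of $Z^2$ is
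$$\Big(\sum_iz_i\Gamma_i\Big)^2-2\gamma\sum_i\nu(z_i)h_i\,.$$
Averaging \eqref{start} gives $\xi\cdot D\geq I_1+I_2$, where
\begin{align*}
I_1&:=\sum_i\big(\ell(\bv c_i)-\gamma\kappa\nu(z_i)\big)h_i-\tfrac12\sum_{i,j}\big(P(\bv e_i,\bv e_j)-P(\bv r_i,\bv r_j)\big)\,\Gamma_i\cdot\Gamma_j\,,\\
I_2&:=\sum_i\ell(\bv r_i)h_i-\tfrac12\sum_{i,j}P'(\bv r_i,\bv r_j)\,\Gamma_i\cdot\Gamma_j\,.
\end{align*}

By Lemma \ref{truncate}(i), the number
$$P(\bv e_i,\bv e_j)-P(\bv r_i,\bv r_j)=P(\bv c_i,\bv e_j)+P(\bv c_j,\bv r_i)$$
is at most zero, and it equals $P(\bv c_i,\bv c_i)$ when $i=j$. So \eqref{graphs} and Lemma \ref{truncate}(iii) give
$$I_1\geq\sum_i\big(\phi(\bv c_i)-\gamma\kappa\nu(z_i)\big)h_i\geq0\,.$$

To treat $I_2$, put $\bv R=\sum_i\bv r_i$. By \eqref{form} we have $-\frac12\Gamma_i\cdot\Gamma_j=\langle\Gamma_i,\Gamma_j\rangle-\frac12(h_i+h_j)$, and so
\begin{equation}\label{I2}
I_2=\sum_{i,j}P'(\bv r_i,\bv r_j)\langle\Gamma_i,\Gamma_j\rangle+\sum_i\big(\ell(\bv r_i)-P'(\bv r_i,\bv R)\big)h_i\,.
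\end{equation}
We may assume $\bv R\neq0$. By Lemma \ref{truncate}(ii) there is a $J\geq1$ with $bJ<1$ such that all the $\bv r_i$ lie in the span $\R^J$ of the first $J$ coordinates. The form $P'$ is positive semidefinite on $\R^J$. For $J=1$ this holds because $1-\kappa-b=A/d\geq0$. For $J\geq2$ it holds because $\kappa\leq\frac12$ gives
$$\sum_ku_k^2-\kappa(u_1-u_2)^2\geq\tfrac12(u_1+u_2)^2+\sum_{k=3}^Ju_k^2\geq\frac{|\bv u|^2}J\geq b|\bv u|^2\,.$$
Thus the first sum in \eqref{I2} is the trace of a product of two positive semidefinite matrices, and it is nonnegative.

For the second sum, write $P'(\bv r_i,\bv R)=\sum_kr_{ik}(R'_k-b|\bv R|)$, where
$$R_1'=(1-\kappa)R_1+\kappa R_2,\qquad R_2'=\kappa R_1+(1-\kappa)R_2,\qquad R'_k=R_k\quad(k\geq3)\,.$$
Since $\bv R$ is nonincreasing and $\kappa\leq\frac12$, we have $R_k'\leq(1-\kappa)|\bv R|$ for all $k$. As $|\bv R|\leq d$, it follows that
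$$P'(\bv r_i,\bv R)\leq(1-\kappa-b)|\bv R||\bv r_i|\leq A|\bv r_i|\leq\ell(\bv r_i)\,.$$
Hence $I_2\geq0$, and so $\xi\cdot D\geq0$.
\end{proof}

\section{Cases of equality}

\begin{theorem}\label{main}
Let $C$ have genus $g\geq1$ and let $E$ have rank $n\geq2$. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $d\geq2g$.
\item $s=0$ and $d\geq\max\{g-1,\gon(C)\}$.
\item $\max\{2s,\gon(C)\}\leq d\leq n_1$.
\end{enumerate}
Then, with $\xi$ as in \eqref{def-xi},
$$\Nef(\mc Q)\cap T=\R_{\geq0}\,\xi+\R_{\geq0}\,\theta+\R_{\geq0}\,L_0\,.$$
If $C$ is elliptic or very general, this cone is $\Nef(\mc Q)$.
\end{theorem}

\begin{proof}
In case (a) we have $d\geq g+1\geq\gon(C)$. So Propositions \ref{upper} and \ref{lower} apply in all three cases. Since $\theta$ and $L_0$ are nef, they give the equality.
\end{proof}

\begin{corollary}\label{elliptic}
Let $g=1$. For every $E$ of rank at least two and every $d\geq2$, the cone $\Nef(\mc Q)$ is spanned by $\theta$, $[\Delta_d/2]$ and
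$$[\mc O_{\mc Q}(1)]-\mu_1x+\Big(1-\frac{\lceil\mu_1\rceil-\mu_1}d\Big)[\Delta_d/2]\,.$$
\end{corollary}

\begin{proof}
Here $\rho_d=\mu_1$ and $L_0=[\Delta_d/2]$. By \eqref{MS} we have $0\leq s<1$, so $\sigma=\lceil\mu_1\rceil$.
\end{proof}

The next corollary says that the upper bound of \cite[\S4]{GS} is attained.

\begin{corollary}\label{trivial}
Let $C$ be very general, $E=\mc O_C^n$ and $n\geq d\geq\gon(C)$. Then $\Nef(\mc Q)$ is spanned by $\theta$, $L_0$ and $[\mc O_{\mc Q}(1)]+\frac{d+g-1}{dg}L_0$.
\end{corollary}

\begin{proof}
Apply case (c), with $n_1=n$ and $s=\sigma=\rho_d=0$.
\end{proof}

\section{Quotients of small length}

In this section $g\geq2$. On $C\times C$ let $F_1$ and $F_2$ be the classes of the fibres of the two projections, and let $\Delta$ be the diagonal.

\begin{lemma}\label{simplicial}
Let $d\geq\max\{2s,\gon(C)\}$. If $\Nef(\mc Q)\cap T$ is spanned by three classes, then $\xi$ is nef.
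\end{lemma}

\begin{proof}
We first show that $\xi+b\theta$ and $\xi+dL_0$ are nef. In Lemma \ref{bog-lemma} we have $V\leq2d\,h(\Gamma)$, because $\|Z\|^2\geq0$. As $\kappa=s/d$, that lemma gives $\ch_2(\mc B)\geq(\sigma-d)h(\Gamma)$. By \eqref{dictionary} this says that $\xi+b\theta$ is nef.

For a split family of length $d$ put $d_i=|\bv e_i|$. Proposition \ref{peel} with $Z=0$, together with \eqref{rho}, \eqref{dictionary} and \eqref{graphs}, gives
\begin{align*}
([\mc O_{\mc Q}(1)]-\rho_dx)\cdot D&\geq\sum_id_i(\rho_{d_i}-\rho_d)h_i-\sum_{i<j}d_id_j\,\Gamma_i\cdot\Gamma_j\,,\\
L_0\cdot D&=\sum_i\gamma d_i(d-d_i)h_i+\sum_{i<j}d_id_j\,\Gamma_i\cdot\Gamma_j\,.
\end{align*}
Since $\rho_d-\rho_e\leq\gamma d(d-e)$ for $1\leq e\leq d$, and $b>0$, the class $\xi+dL_0$ is nef.

By Proposition \ref{upper}, $\theta$ and $L_0$ span extremal rays of $\Nef(\mc Q)\cap T$. If there are three generators, the third can therefore be taken to be $\xi+u\theta+vL_0$ with $u,v\geq0$. The two nef classes above force $v=0$ and $u=0$.
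\end{proof}

\begin{lemma}\label{obstruction}
Let $E$ be semistable and $d=mn+1$ with $m\geq1$. If $\xi$ is nef, then
$$\Big(d+\frac\gamma d-\frac{ns}{n-1}\Big)^2\geq g\gamma\,.$$
\end{lemma}

\begin{proof}
The class $\zeta=[\mc O_{\mb P(E)}(1)]-\mu_1[\text{fibre}]$ on $\mb P(E)$ is nef and satisfies $\zeta^n=0$, see \cite{Miy}. Consider the morphism
$$C\times\mb P(E)\to\mc Q,\qquad\big(c_1,\,[E\to\mb C_{c_2}]\big)\mapsto E/E'(-mc_1),$$
where $E'$ is the kernel of $E\to\mb C_{c_2}$. We pull back classes from $C\times C$ by $(c_1,c_2)$. Put $H=\Delta+\gamma F_1+\gamma F_2$. Filtering $E/E'(-mc_1)$ by the images of the $E(-ic_1)$, $0\leq i\leq m$, we find that $[\mc O_{\mc Q}(1)]-\mu_1x$ pulls back to $\zeta-m\Delta+\gamma nm(m-1)F_1$. The classes $x$ and $L_0$ pull back to $(d-1)F_1+F_2$ and $(d-1)H$.

Put $u=m(n-1)/d$ and $w=b(d-1)-m$. We have $d\bar\rho_d=\gamma nm(m-1)+2\gamma m$, that is, $\bar\rho_d=\gamma(m-u)$. It follows that $\xi$ pulls back to $\zeta+M$, where
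$$M:=wH+\gamma u(F_2-F_1)\,.$$
On $C\times C$ we have $H^2=2g\gamma$ and $H\cdot(F_2-F_1)=0$. If $\xi$ is nef, then
$$0\leq\zeta^{n-1}(\zeta+M)^2=M^2=2\gamma(gw^2-\gamma u^2)\,.$$
Substituting the value of $b$ gives $gw/u=d+\gamma/d-ns/(n-1)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{sharp}
Let $C$ be any curve of genus $g\geq2$. Let $d\geq3$ and let $n\geq2$ divide $d-1$.
\begin{enumerate}[\rm(1)]
\item Let $E$ be a general stable bundle of rank $n$ and degree $g$. If $d\leq2g-1$, then $\xi$ is not nef. If moreover $n=2$ and $d=2g-1$, then $\Nef(\mc Q)\cap T$ is not spanned by three classes.
\item Let $E=\mc O_C^n$. If $d\leq g-2$, then $\xi$ is not nef.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By a theorem of Lange \cite{La}, a subbundle $W$ of rank $k$ of a general stable bundle $E$ satisfies $k\deg E-n\deg W\geq k(n-k)(g-1)$. For $k=n-1$ this reads $ns\geq(n-1)(g-1)$. Also $ns=n\sigma-g\equiv(n-1)g$ modulo $n$. Together with \eqref{MS} this forces $ns=(n-1)g$.

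The function $d+\gamma/d-g$ is convex in $d$, vanishes at $d=1$, and equals $2g\gamma/(g+\gamma)$ at $d=2g-1$. So for $3\leq d\leq 2g-1$ we have
$$-\gamma<d+\frac\gamma d-g\leq\frac{2g\gamma}{g+\gamma}<\sqrt{g\gamma}\,.$$
By Lemma \ref{obstruction}, $\xi$ is not nef. If $n=2$ and $d=2g-1$, then $2s=g$ and $d\geq g+1\geq\gon(C)$, so Lemma \ref{simplicial} applies.

(2) Here $s=0$ and $\gamma\geq4$. By convexity, $d+\gamma/d\leq\gamma+\frac13<\sqrt{g\gamma}$ for $3\leq d\leq\gamma-1$. Now apply Lemma \ref{obstruction}.
\end{proof}

Our last result uses the roundness of the positive cone of $C\times C$ near a fibre class. The nef cone of $C\times C$ itself was shown not to be polyhedral by Rabindranath \cite{Ra}.

\begin{theorem}\label{round}
Let $C$ be very general of genus $g>d^2$, and let $E=\mc O_C^n$ with $2\leq n<d$ and $n\nmid d$. Then $\Nef(\mc Q)$ is not polyhedral.
\end{theorem}

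\begin{proof}
Write $d=mn+r$ with $m\geq1$ and $0<r<n$. By a theorem of Kouvidakis \cite{Ko}, see also \cite[\S1.5]{Laz}, the class $(t+1)(F_1+F_2)-\Delta$ is nef for $t\geq g/\lfloor\sqrt g\rfloor$. We take $t=g/d$. Then any two graphs in $C\times D$, equal or not, satisfy $\Gamma_i\cdot\Gamma_j\leq(t+1)(h_i+h_j)$. So a sum $G$ of at most $d$ graphs satisfies
$$-G^2\geq c\,h(G),\qquad c:=2\gamma-2(d-1)(t+1)=2(g/d-d)>0\,.$$
It also satisfies $\|G\|^2\leq g\,h(G)\deg G$, by Cauchy--Schwarz and $\|\Gamma_i\|^2=gh_i$.

Define $\eta:=2n\big([\mc O_{\mc Q}(1)]+\gamma x\big)+2(dx-\theta)$. For a split family of length $d$, Proposition \ref{peel} gives
$$\eta\cdot D=2n\ch_2(\mc B)+\Gamma^2\geq-\sum_{k<l}(G_k-G_l)^2\geq c\,h(\Gamma-nG_n)\,.$$
In particular $\eta$ is nef. Since $\deg(nG_n)\leq mn$, for every $\epsilon>0$ we have
\begin{align*}
\theta\cdot D=\|\Gamma\|^2&\leq(1+\epsilon)\|nG_n\|^2+(1+\epsilon^{-1})\|\Gamma-nG_n\|^2\\
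&\leq(1+\epsilon)\,gmn\,(x\cdot D)+(1+\epsilon^{-1})\,\frac{gd}c\,(\eta\cdot D)\,.
\end{align*}
This linear inequality extends to the closed cone of curves $\overline{NE}(\mc Q)$. Letting $\epsilon\to0$, we see that $gmn\,x-\theta$ is nonnegative on the face of $\overline{NE}(\mc Q)$ where $\eta$ vanishes.

Suppose that $\Nef(\mc Q)$ is polyhedral. Then $\overline{NE}(\mc Q)$ has finitely many generators, so $\alpha:=gmn\,x-\theta+K\eta$ is nef for $K\gg0$. Consider the morphism
$$C\times C\to\mc Q,\qquad(c_1,c_2)\mapsto\big[\mc O_C^n\to\mc O_{mc_1+c_2}^{\,r}\oplus\mc O_{mc_1}^{\,n-r}\big]\,.$$
Put $W=F_1+F_2-\Delta$. By \eqref{dictionary}, the classes $x$, $\theta$ and $\eta$ pull back to
$$mnF_1+rF_2,\qquad g(mn)^2F_1+gr^2F_2+mnr\,W,\qquad2\gamma r(n-r)F_2\,.$$
So $\alpha$ pulls back to $K'F_2-mnr\,W$ for some $K'\in\R$. Since $W\cdot F_2=0$ and $W^2=-2g$, this class has negative square. That contradicts the nefness of $\alpha$.
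\end{proof}

For $d<2g$, outside cases (b) and (c) of Theorem \ref{main}, we have not determined the cone. Nor have we considered classes outside $T$, which exist only for special curves.

\end{document}
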